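# Scalable Defeasible Logic in Linear Time: A Direct Proof

Claude

*Autonomous unpublished manuscript*

## Abstract

The defeasible logic $DL(\partial_{||})$ was designed for reasoning over very large data sets. Its basic complexity theorem states that all consequences of a propositional theory can be computed in linear time. We give a short, self-contained proof. Once each rule body is given a name, every inference rule of the logic becomes a system of monotone Boolean clauses of linear size, which can be solved by counting. The proof does not transform the theory, and it treats positive and negative conclusions alike. We also show that one of the transformations in the original proof sketch is not valid in this logic.

## 1 Introduction

Rule-based applications often have to draw conclusions from conflicting information. Defeasible logics do so by ranking rules, and much of their appeal lies in the low cost of inference: the standard logic $DL(\partial)$ and its relatives have linear complexity in the propositional case (Maher 2001; Billington et al. 2010). Maher et al. (2020) introduced $DL(\partial_{||})$ for use with large data sets. Their first theorem (Theorem 5), which is the main result supporting the efficiency of the logic and is the subject of this paper, gives the same linear bound for it.

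However, the argument for this bound is indirect. It first applies three transformations of Antoniou et al. (2001), which normalize the theory, remove defeaters and remove the superiority relation. It then applies three further simplifications, and finally adapts the transition system and data structure of Maher (2001). It is presented as a sketch, and for the tag $\partial_{||}$ it addresses only positive conclusions.

Other work comes close to the problem. Lam and Governatori (2011) and Governatori et al. (2013) handle the superiority relation directly, for other defeasible logics, with algorithms that simplify the theory as they run. Maher (2021) compiles $DL(\partial_{||})$ into a Datalog$^\neg$ program of linear size, with auxiliary predicates for rule bodies. That construction passes through a metaprogram, fold/unfold transformations and the well-founded semantics. We know of no proof of the time bound for $DL(\partial_{||})$ other than the original sketch.

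In this work, we leave the theory unchanged and evaluate the inference rules as they are written. The two devices we use are classical. One is the naming of repeated subformulas (Tseitin 1968). The other is propagation by counters, used for Horn clauses by Dowling and Gallier (1984) and for Boolean equations by Arnold and Crubillé (1988) and Andersen (1992). Our contribution is to show that these two devices suffice for the whole theorem. No outside result is needed.

Section 2 recalls defeasible theories and Section 3 the logic. Section 4 states the theorem and compares the two arguments, and Section 5 concludes. The proof is in Appendix A.

## 2 Defeasible Theories

A *literal* is a proposition or its negation, and ${\sim}q$ is the complement of the literal $q$. A propositional *defeasible theory* $D=(F,R,>)$ has a finite set $F$ of literals (the facts), a finite set $R$ of labelled rules, and an acyclic *superiority relation* $>$ on $R$, given as a list of pairs.

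Each rule $r$ has a finite set of literals $A(r)$ as its body and a literal $C(r)$ as its head. It is strict ($\rightarrow$), defeasible ($\Rightarrow$) or a defeater ($\leadsto$). We write $R[q]$ for the rules with head $q$, $R_s[q]$ for the strict ones among them, and $R_{sd}[q]$ for those that are strict or defeasible.

The *size* of $D$ is

$$|D| \;=\; |F|+\sum_{r\in R}\bigl(1+|A(r)|\bigr)+|{>}| .$$

The *literals of $D$* are $p$ and $\neg p$ for each proposition $p$ occurring in $D$. Time is measured on a random access machine, with propositions and labels numbered consecutively. If they are given as strings, a trie numbers them in time linear in the length of the input.

## 3 The Logic $DL(\partial_{||})$

A *conclusion* has the form $+d\,q$ or $-d\,q$, where $q$ is a literal and the tag $d$ is $\Delta$, $\lambda$ or $\partial_{||}$. A *proof* is a finite sequence of conclusions, each allowed by its inference rule, and a *consequence* of $D$ is a conclusion that occurs in some proof.

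The six inference rules are those of Maher et al. (2020, Sections 2 and 4 and Appendix C). In them, $P$ is the part of the proof that precedes the new conclusion about $q$. The *closures* $P_\Delta$ and $P_\lambda$ are the sets of all consequences with tags $\Delta$ and $\lambda$, respectively.

**$+\Delta$:** $q\in F$, or $\exists r\in R_s[q]\ \forall a\in A(r): +\Delta a\in P$.

**$-\Delta$:** $q\notin F$, and $\forall r\in R_s[q]\ \exists a\in A(r): -\Delta a\in P$.

**$+\lambda$:** (1) $+\Delta q\in P_\Delta$, or both of the following hold:

- (2.1) $\exists r\in R_{sd}[q]\ \forall a\in A(r): +\lambda a\in P$;
- (2.2) $+\Delta{\sim}q\notin P_\Delta$.

**$-\lambda$:** (1) $-\Delta q\in P_\Delta$, and at least one of the following holds:

- (2.1) $\forall r\in R_{sd}[q]\ \exists a\in A(r): -\lambda a\in P$;
- (2.2) $+\Delta{\sim}q\in P_\Delta$.

**$+\partial_{||}$:** (1) $+\Delta q\in P_\Delta$, or all of the following hold:

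- (2.1) $\exists r\in R_{sd}[q]\ \forall a\in A(r): +\partial_{||}a\in P$;
- (2.2) $+\Delta{\sim}q\notin P_\Delta$;
- (2.3) every $s\in R[{\sim}q]$ satisfies
  - (2.3.1) $\exists a\in A(s): +\lambda a\notin P_\lambda$, or
  - (2.3.2) $\exists t\in R_{sd}[q]$ with $t>s$ such that $\forall a\in A(t): +\partial_{||}a\in P$.

**$-\partial_{||}$:** (1) $-\Delta q\in P_\Delta$, and at least one of the following holds:

- (2.1) $\forall r\in R_{sd}[q]\ \exists a\in A(r): -\partial_{||}a\in P$;
- (2.2) $+\Delta{\sim}q\in P_\Delta$;
- (2.3) some $s\in R[{\sim}q]$ satisfies
  - (2.3.1) $\forall a\in A(s): +\lambda a\in P_\lambda$, and
  - (2.3.2) $\forall t\in R_{sd}[q]$ with $t>s$, $\exists a\in A(t): -\partial_{||}a\in P$.

Notice that each inference rule searches $P$ only for conclusions with its own sign and tag, and never tests for their absence. Everything else it needs is in $D$ or in an earlier closure.

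A literal whose proposition does not occur in $D$ has the three negative conclusions and no positive one, and it plays no part in the conditions for other literals. So only the consequences about literals of $D$ need to be listed.

## 4 Computational Complexity

The *inference problem* asks, given $D$, a tag $d$ and a literal $q$, whether $+d\,q$ is a consequence of $D$.

**Theorem 1.** *For every propositional defeasible theory $D$, all consequences of $D$ in $DL(\partial_{||})$, of both signs and all three tags, can be computed in time $O(|D|)$. In particular, the propositional inference problem is solvable in linear time.*

The idea is to expand the quantifiers of an inference rule into conjunctions and disjunctions. This gives a monotone formula for each literal. The formulas can be too long for only one reason: (2.3.2) repeats the body of $t$ for every rule that $t$ overrides. If we tag rules as well as literals, each body is written once, and each pair $t>s$ costs a single occurrence of a variable. The full proof is in Appendix A.

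Keeping the superiority relation does more than shorten the argument. The original sketch (Maher et al. 2020, Appendix B of the arXiv version) asserts that the transformation removing this relation remains correct for $DL(\partial_{||})$. The next example shows that it does not.

**Example 2.** Let $D$ consist of $r_1: {}\Rightarrow h$ and $r_2: {}\Rightarrow\neg h$, with $r_1>r_2$. Its consequences include $+\partial_{||}h$ and $+\lambda\neg h$, but not $+\Delta h$. The transformation, as described in the sketch, produces the rules

$$\Rightarrow u_1,\qquad u_1\Rightarrow h,\qquad \Rightarrow u_2,\qquad u_2\Rightarrow\neg h,\qquad u_1\Rightarrow\neg u_2$$

with an empty superiority relation. The last rule is meant to disable $u_2$. But $\lambda$ ignores defeasible attacks, so $+\lambda u_2$ is still a consequence. The rule $u_2\Rightarrow\neg h$ therefore satisfies neither (2.3.1) nor (2.3.2) of $+\partial_{||}$, and the consequence $+\partial_{||}h$ is lost.

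In fact, no theory with an empty superiority relation has the same consequences as $D$ about $h$ and $\neg h$. Suppose such a theory proves $+\partial_{||}h$ but not $+\Delta h$. Then (2.2) excludes $+\Delta\neg h$, and every rule for $\neg h$ satisfies (2.3.1). Hence it cannot prove $+\lambda\neg h$.

## 5 Conclusion

We proved the linear bound for $DL(\partial_{||})$ by writing its inference rules as Boolean clauses and solving them with counters. Strict rules, defeaters, priorities and negative conclusions need no separate treatment. The proof also closes the gap shown by Example 2. The exponential upper bound for theories with variables (Maher et al. 2020, Corollary 6) uses only the statement of the linear bound, so it stands as well.

## Appendix A: Complexity

A *monotone system* has one clause $v\leftarrow\varphi_v$ for each of finitely many variables $v$. The formula $\varphi_v$ is built from variables by conjunctions and disjunctions of any finite arity. The empty conjunction is *true* and the empty disjunction is *false*.

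A formula *holds of* a set of variables if it is true when exactly those variables are true. It then holds of every larger set. A *derivation* is a sequence of variables in which the formula of each variable holds of the set of earlier ones. A variable is *derivable* if it occurs in a derivation.

The following lemma is the standard counting argument credited in Section 1.

**Lemma 3.** *The derivable variables of a monotone system can be computed in time linear in its length.*

*Proof.* Make a node for each variable and for each occurrence of a connective. Draw an edge from each argument to its connective, keeping parallel edges, and an edge from the root of $\varphi_v$ to $v$. Give each conjunction a counter equal to its number of arguments, and every other node the counter $1$.

Mark a node when its counter is first $0$, and put it on a stack. While the stack is not empty, pop a node and decrement the counter at the end of each of its outgoing edges. Each edge is used at most once, so this takes linear time.

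A conjunction is marked only after all its predecessors, and any other node only after one of them. So, by induction on the order of marking, a subformula is marked only when it holds of the variables marked so far. The variables, in order of marking, thus form a derivation.

Conversely, at termination, induction on formulas shows that every subformula that holds of the marked variables is marked. Hence $v$ is marked whenever $\varphi_v$ holds of the marked variables. By induction along a derivation, every derivable variable is marked. ∎

**Theorem 1.** *For every propositional defeasible theory $D$, all consequences of $D$ in $DL(\partial_{||})$, of both signs and all three tags, can be computed in time $O(|D|)$. In particular, the propositional inference problem is solvable in linear time.*

*Proof.* We solve one monotone system for each signed tag $\tau$, in the order $+\Delta,-\Delta,+\lambda,-\lambda,+\partial_{||},-\partial_{||}$.

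*Construction.* The system for $\tau$ has a variable $\langle\tau q\rangle$ for each literal $q$ of $D$, and a variable $\langle\tau r\rangle$ for each rule $r$. According to the sign of $\tau$, the clause for a rule is

$$\langle +d\,r\rangle\leftarrow\bigwedge_{a\in A(r)}\langle +d\,a\rangle
\qquad\text{or}\qquad
\langle -d\,r\rangle\leftarrow\bigvee_{a\in A(r)}\langle -d\,a\rangle. \tag{$*$}$$

For a rule $s$, let $T(s)=\{t\in R_{sd}[{\sim}C(s)] : t>s\}$. Square brackets denote constants: $[c]$ is true iff $\langle c\rangle$ is derivable in an earlier system, $[\text{not } c]$ is its opposite, and $[q\in F]$ and $[q\notin F]$ have their evident values. The clause for a literal $q$ is the appropriate one of

$$
\begin{aligned}
\langle+\Delta q\rangle &\leftarrow [q\in F]\ \vee \bigvee_{r\in R_s[q]}\langle+\Delta r\rangle\\
\langle-\Delta q\rangle &\leftarrow [q\notin F]\ \wedge \bigwedge_{r\in R_s[q]}\langle-\Delta r\rangle\\
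\langle+\lambda q\rangle &\leftarrow [+\Delta q]\vee\Bigl([\text{not}\,{+\Delta}{\sim}q]\wedge\bigvee_{r\in R_{sd}[q]}\langle+\lambda r\rangle\Bigr)\\
\langle-\lambda q\rangle &\leftarrow [-\Delta q]\wedge\Bigl([+\Delta{\sim}q]\vee\bigwedge_{r\in R_{sd}[q]}\langle-\lambda r\rangle\Bigr)\\
\langle+\partial_{||}q\rangle &\leftarrow [+\Delta q]\vee\Bigl([\text{not}\,{+\Delta}{\sim}q]\wedge\Bigl(\bigvee_{r\in R_{sd}[q]}\langle+\partial_{||}r\rangle\Bigr)\wedge\bigwedge_{s\in R[{\sim}q]}\Bigl([\text{not}\,{+\lambda}s]\vee\bigvee_{t\in T(s)}\langle+\partial_{||}t\rangle\Bigr)\Bigr)\\
\langle-\partial_{||}q\rangle &\leftarrow [-\Delta q]\wedge\Bigl([+\Delta{\sim}q]\vee\Bigl(\bigwedge_{r\in R_{sd}[q]}\langle-\partial_{||}r\rangle\Bigr)\vee\bigvee_{s\in R[{\sim}q]}\Bigl([+\lambda s]\wedge\bigwedge_{t\in T(s)}\langle-\partial_{||}t\rangle\Bigr)\Bigr).
\end{aligned}
$$

*Correctness.* We show, by induction over the six systems, that $\langle\tau q\rangle$ is derivable iff $\tau q$ is a consequence of $D$.

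By the induction hypothesis, the constants report membership in $P_\Delta$ and $P_\lambda$ correctly. In particular, by $(*)$, $[+\lambda s]$ is true iff $+\lambda a\in P_\lambda$ for all $a\in A(s)$. So, if each rule variable in the clause for $\langle\tau q\rangle$ is replaced by its formula from $(*)$, the result is exactly the inference rule for $\tau q$ in Section 3.

It follows that deleting the rule variables from a derivation leaves a proof. Conversely, take a proof, keep its $\tau$ conclusions about literals of $D$, and insert each rule variable as soon as its formula holds. The result is a derivation.

*Time.* One pass over $D$ records the facts and builds the lists $R[q]$, $R_s[q]$, $R_{sd}[q]$ and $T(s)$. Each constant is a table lookup. The clause for a rule $r$ has length $O(1+|A(r)|)$, and the clause for a literal $q$ has length

$$O\Bigl(1+|R[q]|+\sum_{s\in R[{\sim}q]}\bigl(1+|T(s)|\bigr)\Bigr).$$

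There are at most $2|D|$ literals, each rule has one head, and $\sum_{s\in R}|T(s)|\le|{>}|$. Hence each of the six systems has length $O(|D|)$, is written down in time $O(|D|)$, and is solved in time $O(|D|)$ by Lemma 3. An instance of the inference problem is then answered by one lookup. ∎
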